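# The complete stationary landscape of the noisy Kuramoto–Daido model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all stationary solutions of the McKean–Vlasov equation on the circle with interaction $K(\cos\theta+m\cos2\theta)$, together with their Morse indices, for all $K,m>0$. We determine the global minimizers of the free energy and prove that a second phase transition occurs. We show that the synchronized state has a spectral gap for every $m\ge0$, and we find the size of this gap as $K\to\infty$. The classification was previously known for $m\le1/4$, and the gap on the whole supercritical range for $m\le1.59\times10^{-4}$.

## 1. Introduction

Let $W(\theta)=\cos\theta+m\cos2\theta$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$, and put $a=K$, $b=Km$. The equation
$$\partial_tq=\tfrac12q''-K\big(q\,(W*q)'\big)'$$
is a gradient flow of the free energy
$$\mathcal F(q)=\int q\log(2\pi q)-a\Big|\int e^{i\theta}q\Big|^2-b\Big|\int e^{2i\theta}q\Big|^2 .$$
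Its stationary states are the probability densities satisfying $q\propto e^{2KW*q}$. The linearization at such a state is
$$L_qv=\tfrac12v''-K\big(q\,W'*v+v\,W'*q\big)',\qquad \int v=0 .$$
It has real discrete spectrum. The *index* of $q$ is the number of positive eigenvalues of $L_q$. A nonuniform state is *nondegenerate* if $\ker L_q=\mathbb Rq'$. If in addition its index is $0$, then $\operatorname{gap}(L_q)$ denotes the least positive eigenvalue of $-L_q$.

Every stationary state is a rotation of
$$q_{x,y}\propto e^{V},\qquad V=x\cos\theta+y\cos2\theta,\qquad x\ge0 .$$
We call it *polar* if $x>0$, and *nematic* if $x=0\ne y$.

### Previous results

* For $m=0$, Bertini, Giacomin and Pakdaman [BGP] proved a spectral gap for all $K>1$. Their lower bound tends to $0$ as $K\to\infty$, although their numerics suggest that the gap does not.
* Lucia and Vukadinovic [LV] classified the stationary states for $m\le1/4$. For $m\le1/2$ they proved that the reduced Hessian is positive at states with $x,y>0$. (We quote these results from [MR1].)
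* Mun and Rosenzweig [MR1] studied the threshold $K_c$ beyond which the uniform state is no longer a global minimizer. They showed that this transition is discontinuous exactly for $1/2<m\le m_*$. Here $m_*\in(1,2)$ is the least $m$ for which the uniform state is a global minimizer at $K=1/m$. They also proved a spectral gap for all $K>1$ when $m\le1.590\times10^{-4}$. The classification for $m>1/4$, the gap for larger $m$, and the value of $m_*$ are listed there as open problems.
* The sequel [MR2] determines $K_c$ for many multimodal interactions. It describes supercritical stability beyond the perturbative regime as open.
* The phase diagram, including the nematic phase and bistability, was computed numerically in [P+, VKP].

### New results

Let $\rho=I_1/I_0$ be the ratio of modified Bessel functions. Let $\sigma=\sigma(b)$ be the largest solution of $\sigma=\rho(2b\sigma)$. It vanishes for $b\le1$ and increases continuously and strictly to $1$ on $[1,\infty)$. Put $q_0=q_{0,2b\sigma}$. This state is uniform for $b\le1$ and nematic for $b>1$.

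Let $K_2(m)$ be the unique solution of
$$K\big(1+\sigma(Km)\big)=1 .$$
Thus $K_2=1$ for $m\le1$, and $1/m<K_2<1$ for $m>1$.

We shall show that the function
$$\chi(y)=\frac{\rho(y)}{y\rho'(y)}-1-\frac{3\rho'(y)}{2(1+\rho(y))^2-\rho'(y)}$$
has a unique positive zero $y_t$. Define
$$m_t=\frac{y_t(1+\rho(y_t))}{2\rho(y_t)} .$$
Numerically, $y_t\approx1.020$ and $m_t\approx1.635$.

**Theorem 1 (classification).** For each $m>0$ there is a number $K_1(m)\le K_2(m)$, with $K_1<K_2$ if and only if $1/2<m<m_t$, for which the following holds. For every $K>0$, the table lists all stationary states up to rotation, one for each row that applies.

| state | exists if and only if | index |
|---|---|---|
| uniform | always | $2\cdot\mathbf 1_{K>1}+2\cdot\mathbf 1_{Km>1}$ |
| nematic | $Km>1$ | $\mathbf 1_{K(1+\sigma)>1}+\mathbf 1_{K(1-\sigma)>1}$ |
| $q_+$, with $x,y>0$ | $K>K_1$ | $0$ |
| $q_-$, with $x,y>0$ | $K_1<K<K_2$ | $1$ |
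| $q_{\rm f}$, with $x,y>0$ | $K=K_1<K_2$ | $0$ |
| $q_\perp$, with $x>0>y$ | $K(1-\sigma)<1<K$ | $2$ |

The states $q_+,q_-,q_\perp$ are nondegenerate, and $q_{\rm f}$ is degenerate. The nematic state is nondegenerate unless $K(1\pm\sigma)=1$. The state $q_\perp$ never exists if $m\le1/4$, and it exists for all large $K$ if $m>1/4$.

**Theorem 2 (phase diagram).** For each $m>0$ there is $K_p\in[K_1,K_2]$ such that, up to rotation, the unique global minimizer of $\mathcal F$ is $q_0$ for $K<K_p$ and $q_+$ for $K>K_p$.

1. If $m\le1/2$ or $m\ge m_t$, then $K_p=K_2$. At $K_p$ the only minimizer is $q_0$, and $q_+\to q_0$ as $K\downarrow K_p$.
2. If $1/2<m<m_t$, then $K_1<K_p<K_2$. At $K_p$ the minimizers are exactly $q_0$ and $q_+$.
3. We have $1.267<m_*<1.269$. For $m>m_*$ there are two transitions: from uniform to nematic at $K=1/m$, and from nematic to polar at $K_p>1/m$.

For $m_*<m<m_t$ and $K$ slightly below $K_2$, two distinct nonuniform states are therefore stable. This never happens for $m\le1/2$. It disproves the conjecture in [MR1] that the regimes $m>m_*$ and $m<1/2$ agree in the number and stability of their stationary states.

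For $m=0$, put $K_1=1$ and let $q_+$ be the synchronized Kuramoto state.

**Theorem 3 (spectral gap).** For every $m\ge0$ and every $K>K_1(m)$, the operator $L_{q_+}$ has a spectral gap. Every nonuniform global minimizer has a spectral gap, except for the nematic state at $K=K_p$ when $m\ge m_t$, which is degenerate. For fixed $m$, as $K\to\infty$,
$$\operatorname{gap}(L_{q_+})=\begin{cases}(1-4m)K+O(1),&0\le m<1/4,\\[2pt] \Theta(\sqrt K),&m=1/4,\\[2pt] (C_m+o(1))\,K\exp\!\Big(-\dfrac{(4m-1)^2}{4m}K\Big),&m>1/4,\end{cases}$$
where
$$C_m=\frac{4m-1}{\pi}\sqrt{1+\frac1{4m}}\;\exp\frac{(4m-1)(8m+1)}{8m(4m+1)} .$$

In particular, the gap of the classical Kuramoto model is $K+O(1)$. Nonasymptotic bounds are given in (11) and (12).

As in [VKP], we regard the couplings as functions of $(x,y)$. The main work is to control the Jacobian of this map. Proposition 6 shows that for $y>0$ it vanishes only at folds, all turning the same way. Proposition 7 shows that it never vanishes at polar stationary states with $y<0$.

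## 2. The partition function

Write $c=\cos\theta$, $s=\sin\theta$, and $\mathbb E$ for expectation under $q_{x,y}$. Set $\xi=x^2/4$ and
$$Z=\frac1{2\pi}\int e^V,\qquad Y=Z-Z_y=\frac1{2\pi}\int2s^2e^V,\qquad f=\log Z .$$
Both $Z$ and $Y$ are entire functions of $\xi$ of order $1/2$ with positive Taylor coefficients. For $\xi\ge0$ and $y\in\mathbb R$, define
$$u=f_\xi,\qquad r=f_y,\qquad p=1-r=Y/Z,$$
$$A=-f_{\xi\xi},\qquad P=f_{\xi y},\qquad C=f_{yy},$$
$$w=Y_\xi/Z=up-P,\qquad S=\mathbb E\sin^22\theta=p(2-p)-C,\qquad \delta=2-u-p .$$
Then $u,p,w,C>0$, and
$$\mathbb Ec=xu/2,\qquad \mathbb E\cos2\theta=r,\qquad \mathbb Es^2=p/2,\qquad \mathbb E[s^2c]=xw/4 .$$

Integrate $(se^V)'$ and $(e^V\sin2\theta)'$ over the circle, and apply $\partial_x^2=\xi\partial_\xi^2+\frac12\partial_\xi$ to $Z$. This gives
$$2yw=u-p,\qquad yS=r-\xi w,\qquad 2\xi(u^2-A)=\delta. \tag{1}$$
Since $\delta=2\xi Z_{\xi\xi}/Z$ and $S=2Y_{xx}/Z=w+2\xi Y_{\xi\xi}/Z$, we have
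$$\delta\ge0,\qquad S\ge w. \tag{2}$$
Substitution of (1) also gives
$$\xi(pA-uP)=y\big(uC-(1+r)P\big), \tag{3}$$
because both sides equal $\xi uw-p\delta/2$.

Differentiating the third identity of (1) in $\xi$ and in $y$ yields
$$2\xi A_\xi=2u^2-P-(3+4\xi u)A,\qquad 2\xi P_\xi=C-(1+4\xi u)P. \tag{4}$$
In particular, on $\xi=0$,
$$r=\rho(y),\quad u=1+\rho,\quad P=C=\rho'=1-\rho^2-\rho/y,\quad A=(2u^2-P)/3. \tag{5}$$

**Lemma 4.** For all $y$ we have $P>0$ and $uC\ge(1+r)P$. For $y>0$ we have $C_y<0$ and $P_y\le0$.

*Proof.* The variable $T=c^2$ has density
$$\varphi(T)\propto (T(1-T))^{-1/2}e^{2yT}\cosh(2\sqrt{\xi T}),\qquad 0<T<1 .$$
Put
$$g(T)=\partial_\xi\log\cosh(2\sqrt{\xi T})=\sum_{k\ge1}\frac{T}{\xi T+(2k-1)^2\pi^2/16}.$$
This function is strictly increasing and concave, and $g(T)/T$ is nonincreasing. We have
$$u=\mathbb Eg,\qquad 1+r=2\mathbb ET,\qquad C=4\operatorname{Var}T,\qquad P=2\operatorname{Cov}(T,g)>0 .$$
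Hence
$$uC-(1+r)P=4\big(\mathbb Eg\,\mathbb ET^2-\mathbb ET\,\mathbb E[Tg]\big)\ge0,$$
by Chebyshev's association inequality for $T$ and $g/T$ under the measure $T\varphi(T)\,dT$.

Now let $y>0$. Then $\bar T=\mathbb ET>1/2$. Extend $\varphi$ by zero and put $\psi(d)=\varphi(\bar T+d)-\varphi(\bar T-d)$. The first factor of $\varphi$ increases with $|T-1/2|$, and the remaining factor increases with $T$. So $\psi>0$ on $(0,1-\bar T)$. For $d>1-\bar T$ we have $\psi(d)\le0$. Since $\int_0^\infty d\,\psi(d)\,\mathrm dd=0$,
$$C_y/8=\mathbb E(T-\bar T)^3=\int_0^\infty d\big(d^2-(1-\bar T)^2\big)\psi(d)\,\mathrm dd<0 .$$

Put $\gamma=\mathbb E(T-\bar T)^3/\operatorname{Var}T<0$. The polynomial
$$\pi_2=(T-\bar T)^2-\gamma(T-\bar T)-\operatorname{Var}T$$
is orthogonal to $1$ and $T$, so it has two roots in $(0,1)$. Let $\ell$ be the affine function agreeing with $g$ at these roots. Concavity gives $\pi_2(g-\ell)\le0$. Therefore
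$$P_y/4=\operatorname{Cov}\big((T-\bar T)^2,g\big)=\mathbb E[\pi_2(g-\ell)]+\gamma\operatorname{Cov}(T,g)\le0 .\qquad\square$$

The next proof uses Pólya's method of universal factors (see [dB]). The idea of deriving correlation inequalities from Lee–Yang zeros is due to Newman [N].

**Lemma 5.** For $y\ge0$ and $\xi\ge0$,
$$0<A\le u^2,\qquad f_{\xi\xi\xi}\le2A^{3/2},\qquad P_\xi\le-2P^2/p .$$
Moreover, $u\to0$ as $\xi\to\infty$.

*Proof.* We first show that, for real $(\alpha,\beta)\ne(0,0)$, all zeros of $\alpha Z+\beta Y$ in the $\xi$-plane are real. This function is not identically zero, since $p_\xi=-P\neq0$. Set
$$G_y(\zeta)=e^y(\alpha Z+\beta Y)(-\zeta^2/4,y)=\frac1{2\pi}\int(\alpha+2\beta s^2)e^{2yc^2}e^{i\zeta c}\,d\theta .$$
Let $\mathcal C$ be the closure, under locally uniform convergence, of the real polynomials in $\zeta$ with at most two nonreal zeros.

At $y=0$ we have $Y=Z_\xi$ and $Z=\prod_k(1+4\xi/j_k^2)$, where the $j_k$ are the positive zeros of the Bessel function $J_0$. Let $\Pi_n$ be the $n$th partial product. By interlacing, $\alpha\Pi_n+\beta\Pi_n'$ has at least $n-1$ negative zeros, and its degree is at most $n$. Hence $G_0\in\mathcal C$.

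For real $\gamma$, the operator $1+\gamma\partial_\zeta$ does not increase the number of nonreal zeros of a real polynomial (the Hermite–Poulain theorem). So it preserves $\mathcal C$, and
$$G_y=\lim_{n\to\infty}\big(1-\tfrac{2y}{n}\partial_\zeta^2\big)^nG_0\in\mathcal C .$$
By Hurwitz's theorem, $G_y$ has at most two nonreal zeros. A nonreal zero in $\xi$ would produce four, namely $\pm\zeta,\pm\bar\zeta$. This proves the claim.

Hadamard's theorem now gives $Z=Z(0,y)\prod_k(1+\xi/z_k)$ with $z_k>0$. Thus
$$u=\sum_k(\xi+z_k)^{-1},\qquad A=\sum_k(\xi+z_k)^{-2},\qquad f_{\xi\xi\xi}=2\sum_k(\xi+z_k)^{-3}.$$
These formulas prove everything except the bound on $P_\xi$.

The function $1/p=Z/Y$ is holomorphic off $(-\infty,0)$. By the claim it takes no real value off the real axis. Its derivative $P/p^2$ is positive on $[0,\infty)$. Hence it maps the upper half-plane into itself. Its Nevanlinna representation gives
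$$(1/p)_{\xi\xi}=-2\int(\xi-t)^{-3}\,d\nu(t)\le0\qquad(\xi\ge0),$$
with $\nu$ a nonnegative measure on $(-\infty,0)$. Since $(1/p)_{\xi\xi}=P_\xi/p^2+2P^2/p^3$, the lemma follows. $\square$

## 3. The two main inequalities

For $y\ne0$ put
$$H=r/y-C .$$
For $y\ge0$ put $k=P/A$ and $Q=P^2/A$.

In the region $y\ge0$, a level curve of $u$ is a graph $\xi(y)$ with $\xi'=k$. Along it let $R(y)=r(\xi(y),y)$. Then
$$R'=C+Q,\qquad R''=C_y+3kP_y+3k^2P_\xi+k^3f_{\xi\xi\xi}. \tag{6}$$
To obtain the second formula, differentiate $f_y$ twice along the curve and add $k$ times the second derivative of the constant $f_\xi$. The terms containing $\xi''$ cancel because $P=kA$.

**Proposition 6.** Let $y>0$ and $\xi\ge0$. If $Q\ge p^2/9$, then $R''<0$. If $Q<p^2/9$, then $H>Q$. In particular, $H=Q$ implies $R''<0$.

*Proof.* By (6) and Lemmas 4 and 5,
$$R''<-6Q^2/p+2Q^{3/2}.$$
This proves the first assertion.

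Suppose $Q<p^2/9$. Then $P<p\sqrt A/3\le up/3$, so $w>2up/3$. By (1),
$$\frac1{2y}=\frac{w}{u-p}>\frac{2p}{3}.$$

We bound $H$ in two ways. Since $2r=(u-p)+\delta$, we have $r/y=w+\delta/(2y)$. By (2), $C\le p(u+\delta)-w$. Therefore
$$H\ge2w-up+\delta\Big(\frac1{2y}-p\Big)\ge\frac p3(u-\delta)=\frac p3\big(p-2(1-u)\big). \tag{7}$$

Next, $r$ is concave in $y\ge0$ by Lemma 4. So $yH\ge r(\xi,0)\ge0$. Also $r(\xi,0)=1-u(\xi,0)\ge1-u$, by (1) and $P>0$. Hence
$$H\ge\frac{4p}3(1-u). \tag{8}$$
Twice (7) plus (8) gives $3H\ge2p^2/3$. Thus $H\ge2p^2/9>Q$. $\square$

**Proposition 7.** If $y<0$ and $\xi\ge0$, then $J:=P^2+AC>0$. If in addition $\xi>0$ and $r<0$, then $AH<P^2$.

*Proof.* **Step 1: $J>0$.** Put $t=2y$, $\lambda=p-1/t$ and $\mu=u+1/t$. Differentiating $t(up-P)=u-p$ gives
$$P_\xi=-\lambda A-\mu P,\qquad P_y=\lambda P-\mu C+2w/t .$$
Since $C_\xi=P_y$, we have $J_\xi=(PP_\xi+AP_y)+(PP_\xi+CA_\xi)$. The first bracket equals $-\mu J+2Aw/t$. Using (4) in the second, we obtain
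$$2\xi J_\xi+(3+4\xi u+2\xi\mu)J=2P^2+2u^2C+4\xi Aw/t .$$
At $\xi=0$ this shows $J>0$. At any zero of $J$ we have $A<0$, so $Aw/t>0$ and hence $J_\xi>0$. Thus $J$ cannot have a first zero as $\xi$ increases.

**Step 2: $r/y<2P/u$ when $\xi>0$ and $r<0$.** Fix $\xi>0$. The function $r$ increases with $y$ and is positive at $y=0$. So $r<0$ exactly when $y<y^*$, for some $y^*<0$. Put $\tau=-2y$ and, using (1),
$$n=\frac{\tau P+ur}{up}=\tau-\frac1u-1+\frac2p .$$
We must show that $n>0$ for $y<y^*$. At $y^*$ we have $n>0$.

Suppose that $n=0$ at some $y<y^*$. At that point,
$$P=\frac{u|r|}{\tau},\qquad \tau u=1-\frac{u(1-|r|)}{p},\qquad p=1+|r|<2 .$$
By (1) and (2), $S\ge w=(p-u)/\tau\ge2|r|/\tau$. So $C\le p(2-p)-2|r|/\tau$, and
$$n_y=-2+\frac P{u^2}+\frac{2C}{p^2}\le\frac{|r|}{\tau u}-\frac{4|r|}p-\frac{4|r|}{\tau p^2}=\frac{|r|}{\tau u}\Big(1-\frac4p-\frac{4u|r|}{p^2}\Big)<0 .$$
At the largest zero of $n$ below $y^*$, however, we must have $n_y\ge0$. So there is no such zero.

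**Step 3.** Let $\xi>0$ and $r<0$. If $A\le0$, then $P^2-AH=J-Ar/y\ge J>0$.

Suppose $A>0$. Identity (3) and Lemma 4 give $A\le uP/p$. Step 2 and Lemma 4 give
$$H<\frac{2P}u-\frac{(1+r)P}u=\frac{pP}u .$$
Hence $AH<P^2$. $\square$

## 4. Proof of Theorem 1

### 4.1 Reduction to two variables

The reduction to even states is known [MR1]; we include a short proof. Suppose that a stationary state has nonzero first Fourier coefficient. Rotate it so that this coefficient is positive. Then $q\propto e^{V+\tilde y\sin2\theta}$ with $x>0$, and
$$0=\int sq\;\propto\int_0^{\pi/2}s\,e^{y\cos2\theta}\sinh(xc)\sinh(\tilde y\sin2\theta)\,d\theta .$$
So $\tilde y=0$. If the first coefficient vanishes, a rotation gives $q=q_{0,y}$ with $y\ge0$.

For $x=0$, stationarity means $y=2b\rho(y)$. Since $\rho$ is strictly concave on $[0,\infty)$ and $\rho'(0)=1/2$, this gives the first two states in the table.

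For $x>0$, stationarity means
$$u=1/a,\qquad y=2br. \tag{9}$$
Here $y\neq0$, because $r(\xi,0)>0$.

### 4.2 The index

On the space $L_0^2(q)$ of functions with zero $q$-mean, define
$$\mathcal Lh=-q^{-1}(qh')',\qquad \mathcal Kh=2K\big(W*(qh)-\mathbb E[W*(qh)]\big).$$
Then
$$L_q(qh)=-\tfrac12q\,\mathcal L(1-\mathcal K)h .$$
As in [BGP, MR1], $-2L_q$ is the self-adjoint operator associated with the form $\langle h,(1-\mathcal K)h\rangle$ and the squared norm $\langle h,\mathcal L^{-1}h\rangle$. It has compact resolvent. By the min-max principle, it has the same number of negative eigenvalues and the same nullity as $1-\mathcal K$.

The nonzero eigenvalues of $\mathcal K$ are those of the two matrices
$$\operatorname{diag}(2a,2b)\operatorname{Cov}(\cos\theta,\cos2\theta),\qquad \operatorname{diag}(2a,2b)\operatorname{Cov}(\sin\theta,\sin2\theta).$$
So the index and nullity of $q$ are those of $M^{\cos}\oplus M^{\sin}$, where each block is $\operatorname{diag}(\frac1{2a},\frac1{2b})$ minus the corresponding covariance matrix.

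At the uniform state, both blocks equal $\frac12\operatorname{diag}(\frac1a-1,\frac1b-1)$. At the nematic state,
$$M^{\cos}=\operatorname{diag}\Big(\frac1{2a}-\frac{1+\sigma}2,\ \frac\rho y-\rho'\Big),\qquad M^{\sin}=\operatorname{diag}\Big(\frac1{2a}-\frac{1-\sigma}2,\ 0\Big),$$
and $\rho/y>\rho'$. This proves the assertions about these two states.

At a polar state, (1) and (9) give
$$M^{\cos}=\begin{pmatrix}\xi A&-xP/2\\-xP/2&H\end{pmatrix},\qquad M^{\sin}=\frac wy\begin{pmatrix}y^2&-xy/2\\-xy/2&x^2/4\end{pmatrix}. \tag{10}$$
Thus $\det M^{\cos}=\xi(AH-P^2)$. The block $M^{\sin}$ has one zero eigenvalue, which corresponds to rotation, and one eigenvalue with the sign of $y$.

### 4.3 A Bessel computation

Put $\eta=y\rho'/\rho>0$ for $y>0$. By (5), $1+\eta=y(1-\rho^2)/\rho$. Differentiation gives
$$y\eta'=1-\eta^2-2y\rho\eta .$$
Near $0$ we have $\eta=1-y^2/4+O(y^4)$, so $\eta'<0$ there. At any zero of $\eta'$ we would have $y\eta''=-2(y\rho)'\eta<0$. Hence $\eta'$ has no first zero, and $\eta$ is strictly decreasing. Its limit is $0$, because $\rho$ is bounded.

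Since $\rho$ increases and $\rho'$ decreases, $\chi$ increases strictly from $-1$ to $\infty$. So $y_t$ is well defined. By (5),
$$H-Q=\rho'\chi\qquad\text{on }\xi=0 .$$

For $b>1$ and $y=2b\sigma$, we also have
$$b(1-\sigma)=\frac{1+\eta}{2(1+\rho)} .$$
This decreases strictly from $1$ to $1/4$. So the condition $K(1-\sigma)<1<K$ never holds for $m\le1/4$, and it holds for all large $K$ when $m>1/4$.

### 4.4 Polar states with $y<0$

For such a state $r<0$, so $\det M^{\cos}<0$ by Proposition 7. By (10), the state is nondegenerate and has index $2$. Also $u<p$ and $u+p\le2$, by (1) and (2). So necessarily $a>1$.

Fix $a>1$. The function $u(\xi,0)$ decreases strictly from $1$ to $0$; let $\bar\xi$ solve $u(\bar\xi,0)=1/a$. We have $u_y>0$, and $u\le2\mathbb Ec^2\to0$ as $y\to-\infty$. Hence $\{u=1/a,\ y\le0\}$ is a smooth graph over $\xi\in[0,\bar\xi]$, with slope $A/P$. Along this graph, for $\xi<\bar\xi$,
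$$\frac{dr}{d\xi}=\frac JP,\qquad \frac{d}{d\xi}\frac ry=\frac{P^2-AH}{Py}.$$

By Proposition 7, $r$ increases strictly from $1/a-1<0$ to $1-1/a>0$. On the interval where $r<0$, the ratio $r/y$ decreases strictly to $0$. So $y/(2r)$ increases strictly to $\infty$ on this interval. Its value $b_\perp$ at $\xi=0$ satisfies $\sigma(b_\perp)=1-1/a$, by (5).

Therefore (9) has exactly one solution with $\xi>0>y$ if $\sigma(b)>1-1/a$, and none otherwise. This is the last row of the table.

### 4.5 Polar states with $y>0$

Since $u<2$, we may assume $a>1/2$. Put $y_a=\rho^{-1}(1/a-1)$ for $a\le1$, and $y_a=0$ for $a\ge1$. By Lemma 5 and (5), for $y>0$ the equation $u=1/a$ has a positive solution $\xi_a(y)$ exactly when $y>y_a$. This solution is unique and smooth up to $y=y_a$. Define
$$R_a(y)=r(\xi_a(y),y),\qquad \beta_a(y)=\frac{y}{2R_a(y)} .$$
The states in question correspond to the solutions of $\beta_a(y)=b$ with $y>y_a$.

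By (6),
$$\beta_a'=\frac{y(H-Q)}{2R_a^2}.$$
Since $A>0$, formula (10) shows that such a state is:

* nondegenerate of index $0$ if $\beta_a'>0$;
* nondegenerate of index $1$ if $\beta_a'<0$;
* degenerate of index $0$ if $\beta_a'=0$.

At any positive zero of $\beta_a'$, including the endpoint $y_a$, Proposition 6 gives
$$\beta_a''=-\frac{yR_a''}{2R_a^2}>0 .$$
Hence $\beta_a'$ has at most one zero, where it changes from negative to positive. Also $\beta_a>y/2\to\infty$. The shape of $\beta_a$ is therefore decided at the left endpoint.

* If $a>1$, then $R_a(0)>0$, so $\beta_a(0+)=0$ and $\beta_a'>0$ throughout.
* If $a=1$, the curve starts at the origin, where $C=Q=1/2$ and $p=1$. Thus $R_1(0)=0$, $R_1'(0)=1$ and $\beta_1(0+)=1/2$. The first assertion of Proposition 6 gives $R_1''<0$ for small $y>0$. So $\beta_1'>0$ there, and hence throughout.
* If $a<1$, then $\beta_a'(y_a)$ has the sign of $\chi(y_a)$. Put $a_t=1/(1+\rho(y_t))$. For $a\le a_t$ we get $\beta_a'>0$ on $(y_a,\infty)$. For $a_t<a<1$, the function $\beta_a$ first decreases and then increases.

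Let $b_1(a)=\inf_{y>y_a}\beta_a$ and $b_2(a)=\beta_a(y_a+)$. There is one solution $q_+$ on the increasing part exactly when $b>b_1(a)$. There is one solution $q_-$ on the decreasing part exactly when $b_1(a)<b<b_2(a)$. The turning point gives a solution $q_{\rm f}$ exactly when $b=b_1(a)<b_2(a)$.

It remains to restrict to the ray $b=ma$. For fixed $y$, both $\xi_a(y)$ and $R_a(y)$ increase strictly with $a$. So $b_1$ is strictly decreasing on $(1/2,1]$. It is continuous on $(1/2,1)$, by joint continuity of $\beta_a(y)$ and the bound $\beta_a>y/2$. As $a\downarrow1/2$, we have $b_1(a)\ge y_a/2\to\infty$. As $a\uparrow1$, we have $1/2<b_1(a)\le\beta_a(y)\to\beta_1(y)$ for each $y>0$, so $b_1(a)\to1/2$.

For $m\le1/2$ put $K_1=1$. For $m>1/2$ let $K_1\in(1/2,1)$ be the unique solution of $b_1(K_1)=mK_1$. In both cases $q_+$ exists exactly when $K>K_1$.

For $1/2<a<1$, we have $\sigma(b_2(a))=1/a-1$. So $b-b_2(a)$ has the sign of $K-K_2$. This gives the rows for $q_-$ and $q_{\rm f}$, and it shows that $K_1\le K_2$. For $m>1/2$, this inequality is strict exactly when $K_1>a_t$, that is, when
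$$m<b_1(a_t)/a_t=b_2(a_t)/a_t=m_t .$$
Theorem 1 is proved. $\square$

## 5. Proof of Theorem 2

A global minimizer exists, is stationary, and has index $0$. By Theorem 1 it is $q_0$, $q_+$ or $q_{\rm f}$. Put
$$\Phi(\xi,y)=\frac\xi a+\frac{y^2}{4b}-f(\xi,y).$$
Completing squares shows that $\mathcal F(q_{x,y})\le\Phi(\xi,y)$, with equality at stationary states.

For $K>K_1$ let $D(K)=\mathcal F(q_+)-\mathcal F(q_0)$, and write $r_j=\int q_+\cos j\theta$. At $q_+$ we have $r_2=r(\xi,y)>\rho(y)=\rho(2br_2)$, so $r_2>\sigma(b)$. By nondegeneracy, $q_+$ depends smoothly on $K$. Since both states are critical points,
$$D'(K)=-r_1^2-m(r_2^2-\sigma^2)<0 .$$

As $K\downarrow K_1$, the parameters of $q_+$ remain bounded. If $m\le1/2$, every limit is a stationary state at $K=1$, and hence is uniform. If $m>1/2$, every limit of $y$ minimizes $\beta_{K_1}$ on $[y_{K_1},\infty)$. Thus $q_+\to q_0$ when $K_1=K_2$, and $q_+\to q_{\rm f}$ when $K_1<K_2$. In the first case $D(K_1+)=0$, which proves part 1.

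Suppose $K_1<K_2$, and let $K\in[K_1,K_2]$. Extend $\xi_a$ by zero to $[0,y_a]$, and extend $R_a$ and $\beta_a$ accordingly. The state $q_0$ lies on the extended curve at $y_0=2b\sigma\le y_a$, and
$$\frac d{dy}\Phi(\xi_a(y),y)=\frac{R_a(y)}b\big(\beta_a(y)-b\big).$$

At $K=K_1$ we have $\beta_a>b$ strictly between $q_0$ and $q_{\rm f}$. So $\mathcal F(q_{\rm f})>\mathcal F(q_0)$ and $D(K_1+)>0$. At $K=K_2$ we have $y_0=y_a$, and $\beta_a<b$ strictly between $q_0$ and $q_+$. So $D(K_2)<0$. Hence $D$ has a unique zero $K_p$, and it lies in $(K_1,K_2)$. This proves part 2.

**The value of $m_*$.** The classification reduces both bounds to an evaluation at the single point $(\xi,y)=(0.153,\,0.96)$. We have
$$Z=\sum_{j\ge0}Z_j(y)\xi^j,\qquad Z_j=\sum_{|k|\le j}\frac{I_k(y)}{(j+k)!\,(j-k)!},\qquad |Z_j|,|Z_j'|\le\frac{4^jI_0(y)}{(2j)!}.$$
The Bessel series give the following values at $y=0.96$, to within $10^{-7}$.

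| $j$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $Z_j$ | 1.2440157 | 1.7814763 | 0.5005163 | 0.0590762 | 0.0038332 |
| $Z_j'$ | 0.5374606 | 1.2216215 | 0.3856263 | 0.0482535 | 0.0032459 |

The terms with $j\ge5$ contribute less than $2\cdot10^{-6}$ to each of $Z$, $Z_\xi$ and $Z_y$. Hence, to within $10^{-5}$,
$$f=0.42429,\qquad u=1.26845,\qquad r=0.47992 .$$

For $(a,b)=(1/1.267,\,1)$, we get $\Phi=0.193851+0.2304-f<0$. So $m_*>1.267$.

By (9), the same point is stationary for $\tilde a=1/u$ and $\tilde b=0.48/r>1$. From (1) we find $A>0.9$, $H>0.16$ and $0<P<0.28$. Thus $AH>P^2$, and this state is $q_+$. Its energy is
$$\xi u+yr/2-f>10^{-4}>0 .$$

Suppose that the uniform state were not a minimizer at $(\tilde a,1)$. Then $q_+$ would exist there with negative energy. As $b$ increases, $q_+$ persists and its energy has derivative $-r_2^2<0$. This contradicts the positive energy at $(\tilde a,\tilde b)$. Hence $m_*\le u<1.269$.

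Finally, let $m>m_*$. No polar state minimizes $\mathcal F$ at $(a,b)=(1/m,1)$, since it would then have negative energy at $(1/m_*,1)$. As $K_2>1/m$, parts 1 and 2 give $K_p>1/m$. $\square$

## 6. Proof of Theorem 3

For $m>0$, the qualitative statements follow from Theorems 1 and 2 and the discreteness of the spectrum. For $m=0$, the two blocks in Section 4.2 reduce to the scalars $\xi A>0$ and $(u-p)/2=0$, so the same conclusion holds.

### 6.1 Comparison with one-particle eigenvalues

Let $q=q_+\propto e^V$, and define
$$N_\pm=\inf_{0\ne U\in H_0^1(0,\pi)}\frac{\int_0^\pi U'^2e^{\pm V}}{\int_0^\pi U^2e^{\pm V}} .$$
The least eigenvalue of $\mathcal L$ on odd functions is $N_+$. On even mean-zero functions it is $N_-$, as the substitution $U=qh'$ shows.

Let $\kappa\in(0,1]$ be the least positive eigenvalue of $1-\mathcal K$. It is computable from the $2\times2$ matrices of Section 4.2. The kernel of $1-\mathcal K$ is one-dimensional and odd, and $\mathcal K\ge0$. The min-max principle, applied on the whole space for the lower bound and on even functions for the upper bound, gives
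$$\tfrac\kappa2\min(N_+,N_-)\le\operatorname{gap}(L_{q_+})\le\tfrac12N_- . \tag{11}$$

Fix $m$ and let $K\to\infty$. By (1), $p\le u=1/K$. Hence
$$r_2\ge1-1/K,\qquad r_1^2=\xi u^2\ge\delta/2\ge1-1/K .$$
So $x=2K+O(1)$ and $y=2Km+O(1)$. Consequently $V(0)-V(\theta)\asymp K\theta^2$ on $[-\pi,\pi]$, and $\mathbb E\theta^{2j}=O(K^{-j})$.

The cosine matrix of $\mathcal K$ therefore has trace $O(1/K)$. The sine matrix has one eigenvalue equal to $1$. Its other eigenvalue is its determinant, which is at most
$$4ab\;\mathbb Es^2\;\mathbb E(\sin2\theta-2s)^2=O(K^{-2}).$$
Thus $\kappa=1-O(1/K)$, and it remains to estimate $N_\pm$.

### 6.2 The case $m<1/4$

We claim that
$$N_\pm\ge x-4y-\tfrac{21}4\qquad\text{whenever }0\le4y\le x. \tag{12}$$

The number $N_\pm$ is the least Dirichlet eigenvalue of
$$\mathcal H_\pm=-\partial_\theta^2+V'^2/4\pm V''/2\qquad\text{on }(0,\pi).$$
Put $\Lambda=x+4yc\ge x-4y\geq0$. Then $V'=-s\Lambda$ and $V''=-c\Lambda+4ys^2$. Take the test function
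$$\psi=s\exp\big(xc^2/4+2yc^3/3\big).$$
Direct differentiation gives
$$\frac{\mathcal H_\pm\psi}{\psi}=1+\frac{3c^2\mp c}2\Lambda-\frac{s^2\Lambda}2+\frac{s^4\Lambda^2}4-2ys^2(c\mp1).$$
We have $(3c^2\mp c)/2\ge1-3s^2/2$ and $2y(c\mp1)\le\Lambda/2$. Therefore
$$\frac{\mathcal H_\pm\psi}{\psi}\ge1+\Lambda-\frac52s^2\Lambda+\frac14(s^2\Lambda)^2\ge\Lambda-\frac{21}4 .$$
Pairing with the positive ground state (Barta's argument) proves (12).

For the upper bound take $U=\sin\theta$. The weight $e^{-V}$ has its unique maximum at $\pi$, where $V''=x-4y\asymp K$. Laplace's method gives $N_-\le x-4y+O(1)$. By (11),
$$\operatorname{gap}(L_{q_+})=(1-4m)K+O(1).$$

### 6.3 The case $m=1/4$

Apply the Cauchy–Schwarz inequality to $U(\theta)=-\int_\theta^\pi U'$ for $N_-$, and to $U(\theta)=\int_0^\theta U'$ for $N_+$. This gives the standard Hardy-type bound
$$\frac1{N_\pm}\le\iint_{0<\theta<\theta'<\pi}e^{V(\theta')-V(\theta)}\,d\theta\,d\theta'. \tag{13}$$

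For $m=1/4$, put $\phi=\pi-\theta$. Then $V=4K\sin^4(\phi/2)+\text{const}+O(1)$, uniformly in $\phi$. The bounded term changes $N_\pm$ only by bounded factors, so we discard it. The test function $U=\sin\theta$ gives $N_-=O(\sqrt K)$.

For $0<d<\phi<\pi$,
$$\sin^4\frac\phi2-\sin^4\frac{\phi-d}2\ge\sin^2\frac\phi2\,\sin\frac d2\,\sin\Big(\phi-\frac d2\Big).$$
The right side is $\gtrsim\phi^3d$ for $\phi\le\pi/2$, and $\gtrsim d^2$ for $\phi\ge\pi/2$. So the integral in (13) is
$$\lesssim\int_0^{\pi/2}\min\Big(\phi,\frac1{K\phi^3}\Big)d\phi+K^{-1/2}\lesssim K^{-1/2}.$$
By (11), $\operatorname{gap}(L_{q_+})\asymp\sqrt K$.

### 6.4 The case $m>1/4$

For large $K$, the function $V$ decreases on $(0,\theta_*)$ and increases on $(\theta_*,\pi)$, where $\cos\theta_*=-x/(4y)$.

For $N_+$, apply the Cauchy–Schwarz inequality from $0$ when $\theta<\theta_*$, and from $\pi$ when $\theta>\theta_*$. All resulting ratios of weights are at most $1$, so $N_+\ge2/\pi^2$.

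For $N_-$, put
$$B=V(\pi)-V(\theta_*)=\frac{(4y-x)^2}{8y},\qquad \mathcal I=\int_0^\pi e^{-V}\cdot\int_{\theta_*}^\pi e^{V}.$$
We have $V''(\theta_*)=(16y^2-x^2)/(4y)$ and $V''(\pi)=x-4y$. Laplace's method gives
$$\mathcal I\sim\frac{\pi e^B}{(4y-x)\sqrt{1+x/(4y)}}.$$
Splitting the integral in (13) at $\theta'=\theta_*$ gives $1/N_-\le\pi^2/2+\mathcal I$.

For the reverse bound, fix a small $\varepsilon>0$ such that $V(\varepsilon)-V(\pi)\gtrsim K$. This is possible because $V(0)-V(\pi)=2x$. Take
$$U(\theta)=\min(\theta/\varepsilon,1)\ \text{ on }[0,\theta_*],\qquad U(\theta)=\frac{\int_\theta^\pi e^V}{\int_{\theta_*}^\pi e^V}\ \text{ on }[\theta_*,\pi].$$
Then $\int U'^2e^{-V}\sim\big(\int_{\theta_*}^\pi e^V\big)^{-1}$. Also $\int U^2e^{-V}\sim\int_0^\pi e^{-V}$, because $U\to1$ uniformly near $\theta_*$. Hence $N_-\sim1/\mathcal I$, which tends to $0$. By (11),
$$\operatorname{gap}(L_{q_+})\sim\frac{4m-1}\pi\sqrt{1+\frac1{4m}}\;Ke^{-B}.$$

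Finally, Laplace's method at $\theta=0$ gives $r_j=1-j^2/(2(x+4y))+O(K^{-2})$. Therefore
$$x=2K-\frac1{2(1+4m)}+o(1),\qquad y=2Km-\frac{2m}{1+4m}+o(1),$$
and
$$B=\frac{(4m-1)^2}{4m}K-\frac{(4m-1)(8m+1)}{8m(4m+1)}+o(1).$$
This yields the constant $C_m$ and completes the proof. $\square$
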